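\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short construction of proper $J$-holomorphic discs in Stein domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
Abstract. We give a short proof of the theorem of Coupet, Sukhov and
Tumanov on proper discs in almost complex Stein domains. The proof rests
on one weighted $L^2$ estimate and works in every complex dimension
$n\ge2$.

\section{Introduction}

An almost complex manifold contains small holomorphic discs through
every point in every direction \cite{NW}. Large discs are harder to
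find, because the Cauchy--Riemann equation is nonlinear. We prove the
following theorem.

\begin{theorem}\label{main}
Let $(M,J)$ be a smooth almost complex manifold of complex dimension
$n\ge2$ with a strictly plurisubharmonic exhaustion function $\rho$ of
class $C^2$. Let $c$ be a non-critical value of $\rho$, let
$p\in\Omega_c=\{\rho<c\}$, and let $0\ne v\in T_pM$. Then there is a
$J$-holomorphic immersion $f:\cD\to\overline\Omega_c$ of the closed unit
disc such that
\[
f(\D)\subset\Omega_c,\qquad f(b\D)\subset b\Omega_c,\qquad f(0)=p,\qquad
df_0(\partial/\partial\Re\zeta)=\lambda v
\]
with $\lambda>0$. It is of class $C^1(\cD)$, and of class
$C^\infty(\cD)$ if $\rho$ is smooth.
\end{theorem}

For $n=2$ this is the theorem of Coupet, Sukhov and Tumanov \cite{CST}.
Forstneri\v c and Globevnik \cite{FG} had treated domains in $\C^n$; see
\cite{DF} for complex spaces. Biolley \cite{Bi} obtained a result in any
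dimension by Floer homology, for subcritical $\rho$ and without
prescribing the direction. For $n>2$ and general $J$, Theorem \ref{main}
appears to be new.

The plan of \cite{FG}, used in \cite{CST} and here, is to place small
discs $H(\zeta,\cdot)$ at the boundary points of a given disc
$H(\cdot,0)$, and then to replace $H(\zeta,\zeta^N)$, for large $N$, by
a holomorphic disc. The difficulty is that the derivative of this map is
of order $N$. In \cite{CST} the map $H$ serves as a coordinate system,
which requires $n=2$, and a quasilinear boundary value problem is solved
by singular integrals and Schauder's principle. These coordinates can
degenerate, and a separate paper \cite{ST1} deals with the resulting
singularities. Bertrand and Kuzman \cite{BK} use local coordinates of a
similar kind and gluing in any dimension. They lose control of a small
part of the boundary circle, which one cannot afford for proper discs.

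We correct $H(\zeta,\zeta^N)$ directly. The zero order coefficient of
the linearized equation has size $1+N|\zeta|^{N-1}$, and its square is
dominated by the Laplacian of $|\zeta|^2+|\zeta|^{2N}$, a function
bounded independently of $N$. H\"ormander's method \cite{Ho} therefore
solves the linearized equation with a uniform bound, and the contraction
principle does the rest (Sections 3 and 4). Bounded weights with large
Hessian are familiar from Catlin's work \cite{Ca}. No rank condition on
$H$ is needed. Thus the special coordinates, their regularization and
the boundary value problem all drop out, and the intermediate discs need
not be immersed or attached to level sets.

The remaining steps are short versions of known arguments. General
position for discs (Section 5) is due to Sukhov and Tumanov \cite{ST2};
see also \cite{DK}. Discs touching a level set from outside (Section 6)
appear in \cite{BM,IR,CST}. The idea of crossing a critical level by
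flattening $\rho$ in its negative directions (Section 7) comes from
\cite{Fo,DF}; we carry it out in ordinary Morse coordinates, without a
complex normal form. All these steps are proved below, and only
classical results are quoted.

\section{Almost complex manifolds}

Fix a $J$-invariant Riemannian metric on $M$ and write $\zeta=x+iy$. A
map $f$ is $J$-holomorphic if $f_x+Jf_y=0$. By a \emph{disc} we mean a
map that is $J$-holomorphic in a neighborhood of $\cD$. Let $\A$ be the
set of discs such that $f(0)=p$ and $f_x(0)$ is a positive multiple of
$v$. It is not empty by \cite{NW}.

The Levi form $\mathcal L\sigma(\xi)=-d(J^*d\sigma)(\xi,J\xi)$ of a
function $\sigma$ satisfies $\Delta(\sigma\circ f)=\mathcal L\sigma(f_x)$
for $J$-holomorphic $f$. Strict plurisubharmonicity means that
$\mathcal L\sigma(\xi)>0$ for $\xi\neq0$. In any real coordinates, with
$\sigma''$ the Hessian,
\begin{equation}\label{levi}
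\mathcal L\sigma(\xi)=\sigma''(\xi,\xi)+\sigma''(J\xi,J\xi)
+d\sigma\big((\partial_{J\xi}J)\xi-(\partial_\xi J)J\xi\big).
\end{equation}

Throughout, $s=5/2$ and $\alpha=1/5$, so that
$W^{1,s}(\D)\subset C^\alpha(\cD)$. We use the following facts.
\begin{itemize}
\item[(A)] If $D'\Subset D\subset\C$, $1<t<\infty$ and
$u,u_{\bar\zeta}\in L^t(D)$, then
$\|u\|_{W^{1,t}(D')}\le C(\|u\|_{L^t(D)}+\|u_{\bar\zeta}\|_{L^t(D)})$.
The same holds with $C^{k,\alpha}$, $C^{k+1,\alpha}$ in place of $L^t$,
$W^{1,t}$. The Cauchy--Green transform is a bounded right inverse
$C^{1,\alpha}(\cD)\to C^{2,\alpha}(\cD)$ of $\partial_{\bar\zeta}$. See
\cite[Ch.~I]{Ve}.
\item[(B)] A $J$-holomorphic map of class $W^{1,s}_{\rm loc}$ is smooth
\cite[Appendix B]{MS}.
\item[(C)] Let $G:\mathcal N\times X\to Y$ be a $C^k$ submersion of
finite-dimensional manifolds, and let $Z\subset Y$ be a $C^k$
submanifold, where $k>\max(0,\dim X-\operatorname{codim}Z)$. Then
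$G(u,\cdot)$ is transverse to $Z$ for a residual set of
$u\in\mathcal N$ \cite[Ch.~3, Theorem 2.7]{Hi}.
\end{itemize}

Call a $C^2$ map $H:\cD\times\cD\to M$ a \emph{family} if $H(\cdot,0)$
and all the maps $H(\zeta,\cdot)$ are $J$-holomorphic. We write down the
Cauchy--Riemann equation near a family. Since the bidisc is
contractible, the complex vector bundle $H^*TM$ has a $C^2$
trivialization. Using it, put
\[
\Phi(\zeta,\tau,u)=\exp_{H(\zeta,\tau)}u,\qquad u\in\C^n,\quad|u|\le\delta .
\]
Let $\Phi_\tau$, $\Phi_u$ be the real partial differentials, and take
$\delta$ so small that $\Phi_u$ is invertible. Let $\tau(\zeta)$ be
holomorphic and $F(\zeta)=\Phi(\zeta,\tau(\zeta),u(\zeta))$. Applying
$\frac12\Phi_u^{-1}$ to $F_x+JF_y$, we see that $F$ is $J$-holomorphic
exactly when
\begin{equation}\label{CR}
u_{\bar\zeta}+a\,u_y+b+\gamma\,\tau'=0 .
\end{equation}
Here the vector $b$ and the $\R$-linear maps $a$, $\gamma$ are the
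functions of $(\zeta,\tau,u)$ given by
\[
2a=\Phi_u^{-1}J\Phi_u-i,\qquad 2b=\Phi_u^{-1}(\Phi_x+J\Phi_y),\qquad
2\gamma\,t=\Phi_u^{-1}\big(\Phi_\tau t+J\Phi_\tau(it)\big).
\]
They and all their $u$-derivatives are of class $C^1$. Since the
trivialization is complex linear and $H$ is a family,
\begin{equation}\label{vanish}
a(\zeta,\tau,0)=0,\qquad b(\zeta,0,0)=0,\qquad\gamma(\zeta,\tau,0)=0 .
\end{equation}

\section{A weighted estimate in the unit disc}

Let $\|\cdot\|_t$ denote the norm of $L^t(\D)$. For an integer $m\ge1$ put
\[
\mu(\zeta)=1+m|\zeta|^{m-1},\qquad [w]=|w|+m^{-1}|dw| .
\]

\begin{lemma}\label{linear}
Let $A:\D\to\operatorname{End}_\R(\C^n)$ be measurable with
$|A|\le K\mu$, where $K\ge1$. There is an $\R$-linear operator
$S:L^s(\D)\to W^{1,s}(\D)$ such that $w=Sg$ satisfies
\[
w_{\bar\zeta}+Aw=\mu g,\qquad \|w\|_\infty\le Cm\|g\|_s,\qquad
\|[w]\|_s\le Cm^{1/5}\|g\|_s .
\]
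The constant $C$ depends only on $K$ and $n$.
\end{lemma}

\begin{proof}
Extend $A$ and $g$ by zero to $D=(1+2/m)\D$. On $D$ the function
$\phi=8K^2(|\zeta|^2+|\zeta|^{2m})$ satisfies
\[
0\le\phi\le8K^2(9+e^4),\qquad
\phi_{\zeta\bar\zeta}=8K^2(1+m^2|\zeta|^{2m-2})\ge4K^2\mu^2 .
\]
Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the real inner product and the
norm of $L^2(D,e^{-\phi})$. The formal adjoint of
$L=\partial_{\bar\zeta}+A$ is
$L^*\psi=-(\psi_\zeta-\phi_\zeta\psi)+A^t\psi$, where $A^t$ is the real
transpose. For $\psi\in C_0^\infty(D,\C^n)$, integration by parts gives
\[
\|\psi_\zeta-\phi_\zeta\psi\|^2
=\|\psi_{\bar\zeta}\|^2+(\phi_{\zeta\bar\zeta}\psi,\psi)\ge4K^2\|\mu\psi\|^2 .
\]
Hence $\|L^*\psi\|\ge2K\|\mu\psi\|-K\|\mu\psi\|\ge\|\mu\psi\|$. So the
functional $L^*\psi\mapsto(g,\mu\psi)$ is well defined and has norm at
most $\|g\|$. It is represented by a unique $w$ in the closure of
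$L^*C_0^\infty$. This $w$ depends linearly on $g$ and solves $Lw=\mu g$
in the sense of distributions. Since $\phi$ is bounded,
$\|w\|_{L^2(D)}\le C\|g\|_2\le C\|g\|_s$.

Now put $W(z)=w(z/m)$ and $G(z)=g(z/m)$ for $|z|<m+2$. As $\mu\le2m$ in
$\D$,
\[
|W_{\bar z}|\le2K|W|+2|G|,\qquad \|W\|_{L^2}+\|G\|_{L^s}\le Cm\|g\|_s .
\]
Let $B\subset B'$ be discs of radii 1 and 2 with a common center in
$m\cD$. Apply (A) with $t=2$, the embedding $W^{1,2}\subset L^s$ on an
intermediate disc, and (A) with $t=s$. This gives
\[
\|W\|_{L^\infty(B)}+\|W\|_{W^{1,s}(B)}
\le C\big(\|W\|_{L^2(B')}+\|G\|_{L^s(B')}\big),
\]
and the bound on $\|w\|_\infty$ follows. Cover $m\D$ by such discs $B$
so that the discs $B'$ have bounded overlap, and add the $s$-th powers.
Since $s\ge2$, we get
$\|W\|_{W^{1,s}(m\D)}\le C(\|W\|_{L^2}+\|G\|_{L^s})\le Cm\|g\|_s$.
Returning to the variable $\zeta$ multiplies $L^s$ norms by
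$m^{-2/s}=m^{-4/5}$, which gives the last bound.
\end{proof}

With $m=1$ the lemma solves $w_{\bar\zeta}+Aw=g$ for every bounded $A$,
and by scaling it does so on a disc of any radius.

\section{Pseudoholomorphic discs near real tori}

The next theorem yields discs whose whole boundary lies near the torus
$H(b\D\times b\D)$.

\begin{theorem}\label{torus}
Let $H$ be a family. For all large $m$ there is a continuous map
$F_m:\cD\to M$, $J$-holomorphic in $\D$, such that
\[
\operatorname{dist}\big(F_m(\zeta),H(\zeta,\zeta^{3m})\big)
\le Cm^{-2/5}|\zeta|^m,\qquad\zeta\in\cD,
\]
with $C$ independent of $m$. In particular, $F_m$ and $H(\cdot,0)$ have
the same value and the same differential at $0$.
\end{theorem}

\begin{proof}
All constants below are independent of $m$. Take $\tau=\zeta^{3m}$ in
(\ref{CR}), so that $|\tau'|\le3\mu$, and expand $b+\gamma\tau'$ to
first order in $u$. Suppressing the dependence on $\zeta$, we obtain
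\begin{equation}\label{expanded}
u_{\bar\zeta}+A_0u+b_0+a(u)u_y+R(u)=0 .
\end{equation}
By (\ref{vanish}) and Taylor's formula, $a(0)=0$, $R(0)=0$, and for
$|u|,|\tilde u|\le\delta$,
\begin{gather*}
|A_0|\le C\mu,\qquad|b_0|\le C|\zeta|^{3m},\qquad
|a(u)-a(\tilde u)|\le C|u-\tilde u|,\\
|R(u)-R(\tilde u)|\le C\mu\,(|u|+|\tilde u|)\,|u-\tilde u| .
\end{gather*}
Define $A$ by $Aw=\zeta^{-m}A_0(\zeta^mw)$. Then $|A|=|A_0|$, so Lemma
\ref{linear} provides an operator $S$. We seek $u=\zeta^mw$ with $w=Sg$.
Then $u_{\bar\zeta}+A_0u=\zeta^m\mu g$, and (\ref{expanded}) becomes
\[
g=\Psi(g):=-\frac{b_0+a(u)u_y+R(u)}{\zeta^m\mu}.
\]

Since $\mu\ge m|\zeta|^m$, we have $|\Psi(0)|\le C|\zeta|^m/m$, and
therefore
\[
\|\Psi(0)\|_s\le C_0m^{-1-1/s}=C_0m^{-7/5}.
\]
Let $\mathcal B$ be the ball $\|g\|_s\le2C_0m^{-7/5}$. For
$g\in\mathcal B$, Lemma \ref{linear} gives
\begin{equation}\label{small}
\|w\|_\infty\le Cm^{-2/5},\qquad\|[w]\|_s\le Cm^{-6/5}.
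\end{equation}
In particular $|u|\le\delta$ for large $m$, so $\Psi$ is defined on
$\mathcal B$. Let $\tilde w$, $\tilde u$ correspond to another
$\tilde g\in\mathcal B$. We have $|u_y|\le\mu[w]$ and
$|u_y-\tilde u_y|\le\mu[w-\tilde w]$. Hence, pointwise,
\[
|\Psi(g)-\Psi(\tilde g)|\le C\big(|w-\tilde w|\,[w]+|\tilde w|\,[w-\tilde w]\big).
\]
By (\ref{small}) and Lemma \ref{linear} applied to $g-\tilde g$,
\[
\|\Psi(g)-\Psi(\tilde g)\|_s
\le C\big(m\cdot m^{-6/5}+m^{-2/5}\cdot m^{1/5}\big)\|g-\tilde g\|_s
=2Cm^{-1/5}\|g-\tilde g\|_s .
\]
For large $m$ the factor is at most $1/2$. Then $\Psi$ maps $\mathcal B$
into itself and has a fixed point there. The map
$F_m=\Phi(\zeta,\zeta^{3m},\zeta^mw)$ is $J$-holomorphic and of class
$W^{1,s}(\D)$. So it is continuous on $\cD$, and smooth in $\D$ by (B).
The estimate follows from (\ref{small}).
\end{proof}

\section{Discs in general position}

\begin{proposition}\label{generic}
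Let $f\in\A$, and let $U$ be an open set containing $f(b\D)$. Let
$\Sigma\subset M\setminus\{p\}$ be a compact $C^2$ hypersurface and
$E\subset M$ a smooth submanifold of real codimension at least $2$;
either may be empty. Then there is $\tilde f\in\A$ which is an immersion
transverse to $\Sigma$ on $\cD$ and satisfies
$\tilde f(b\D)\subset U\setminus E$.
\end{proposition}

\begin{proof}
Write (\ref{CR}) for $H(\zeta,\tau)=f(\zeta)$ and $\tau\equiv0$, using a
smooth trivialization over a closed disc $\overline D$ slightly larger
than $\cD$. Put $F_u(\zeta)=\Phi(\zeta,0,u(\zeta))$. The left side of
(\ref{CR}) is a smooth map from a neighborhood of $0$ in
$C^{2,\alpha}(\cD)$ to $C^{1,\alpha}(\cD)$. Its differential at $0$ is
$L=\partial_{\bar\zeta}+A$, with $A$ smooth on $\overline D$. This
operator has a bounded right inverse: extend the data to $D$, solve by
Lemma \ref{linear}, and apply (A) twice. So the small solutions of
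(\ref{CR}) form a Banach manifold $\mathcal M$ with
$T_0\mathcal M=\ker L$.

We claim that for $\zeta_1\in\cD\setminus\{0\}$ there is $u\in\ker L$
with arbitrary prescribed values of $u$ and $u_x$ at $0$ and $\zeta_1$.
The equation $Lu=0$ reads $u_y=i(u_x+2Au)$. At a given point, it and its
first derivatives just express $u_y,u_{xy},u_{yy}$ in terms of
$u,u_x,u_{xx}$. Hence there is a smooth $u_0$ with the prescribed values
such that $Lu_0=O(|Q|)$, where $Q=\zeta^2(\zeta-\zeta_1)^2$. By Lemma
\ref{linear}, the equation
\[
w_{\bar\zeta}+Q^{-1}A(Qw)=Q^{-1}Lu_0
\]
has a bounded solution in $D$. Then $u=u_0-Qw$ solves $Lu=0$, is smooth
by (A), and has the prescribed values.

By the claim, $\mathcal M_0=\{u\in\mathcal M:u(0)=u_x(0)=0\}$ is a
manifold near $0$, and for each $\zeta\ne0$ the map
$u\mapsto(u(\zeta),u_x(\zeta))$ is a submersion on $\mathcal M_0$ at
$0$. Equivalently, so is the map
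\begin{equation}\label{jet}
u\mapsto\big(F_u(\zeta),\partial_xF_u(\zeta)\big)\in TM .
\end{equation}
Choose $0<\varepsilon<r<1$ such that $f(r\,b\D)\subset U$, and such that
on $\varepsilon\cD$ the map $f$ is an immersion missing $\Sigma$. These
properties pass to $F_u$ for small $u$. By compactness, there is a
finite-dimensional subspace of $T_0\mathcal M_0$ on which the
differential of (\ref{jet}) is onto for all $\varepsilon\le|\zeta|\le1$.
Let $\mathcal N\subset\mathcal M_0$ be a submanifold tangent to it at
$0$, so small that (\ref{jet}) is a submersion on $\mathcal N$ for all
these $\zeta$.

As functions of $(u,\zeta)$, the map (\ref{jet}) is $C^1$ and
$F_u(\zeta)$ is $C^2$. We apply (C) three times, and find arbitrarily
small $u\in\mathcal N$ with the following properties. On the annulus
$\varepsilon<|\zeta|<1$, the map $(F_u,\partial_xF_u)$ is transverse to
the zero section of $TM$ and $F_u$ is transverse to $\Sigma$. The
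restriction of $F_u$ to $r\,b\D$ is transverse to $E$. Since $2n>2$ and
$\operatorname{codim}E>1$, the zero section and $E$ are in fact avoided.
Take $\tilde f(\zeta)=F_u(r\zeta)$.
\end{proof}

\section{Passing non-critical levels}

For a continuous function $\sigma$ on $M$ put
\[
\ell(\sigma)=\sup_{f\in\A}\ \min_{b\D}\ \sigma\circ f\ \in\ (-\infty,+\infty].
\]
Our goal is to show that $\ell(\rho)=+\infty$.

\begin{proposition}\label{noncritical}
Let $\sigma$ be a smooth strictly plurisubharmonic exhaustion function.
If $\ell(\sigma)$ is finite, then it is a critical value of $\sigma$.
\end{proposition}

We first construct the small discs along which the boundary is pushed.

\begin{lemma}\label{smalldiscs}
Let $O\Subset\{d\sigma\ne0\}$ be open, and let $\mathcal V$ be the
manifold of unit vectors $\xi\in T_qM$, $q\in O$, with
$d\sigma(\xi)=d\sigma(J\xi)=0$. There are $\kappa>0$ and $J$-holomorphic
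maps $h_\xi:\cD\to M$, of class $C^2$ jointly in
$(\xi,\zeta)\in\mathcal V\times\cD$, such that
\[
h_\xi(0)=q,\qquad\sigma(h_\xi(\zeta))\ge\sigma(q)+\kappa|\zeta|^2 .
\]
\end{lemma}

\begin{proof}
Regard $T_qM$ as a complex vector space. As in (\ref{CR}), the map
$h=\exp_qu$ is $J$-holomorphic when $u_{\bar\zeta}+a_q(u)u_y=0$, where
$a_q(u)$ is smooth in $(q,u)$ and $a_q(0)=0$. Let $Tg$ be the
Cauchy--Green transform of $g$, minus the holomorphic affine function
that makes $Tg(0)=\partial_\zeta Tg(0)=0$. Then $T\zeta=|\zeta|^2$ and
$T\bar\zeta=\bar\zeta^2/2$. Being complex linear, $T$ acts on
$T_qM$-valued functions without a choice of basis.

For $q\in\overline O$, bounded $\xi,\eta\in T_qM$ and small $r$, the
implicit function theorem gives a unique small solution
$u\in C^{2,\alpha}(\cD,T_qM)$ of
\[
u+T\big(a_q(u)u_y\big)=r\zeta\xi+r^2\zeta^2\eta ,
\]
depending smoothly on $(q,\xi,\eta,r)$. Indeed, the differential of the
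left side at $u=0$ is the identity. The map $h=\exp_qu$ is
$J$-holomorphic, $h(0)=q$ and $h_x(0)=r\xi$. Expanding in $r$, we get
\[
u=r\zeta\xi+r^2(\zeta^2\eta-Tl)+O(r^3),\qquad
l(\zeta)=\big(da_q(0)(\zeta\xi)\big)\,i\xi .
\]
Here and below the remainder is estimated in $C^2(\cD)$, uniformly in
the parameters. As $l$ is $\R$-linear in $\zeta$, the function $Tl$ is a
homogeneous quadratic polynomial in $\zeta,\bar\zeta$. For
$\xi\in\mathcal V$ we have $d\sigma(\zeta\xi)=0$, so
\begin{equation}\label{taylor}
\sigma\circ h=\sigma(q)
+r^2\big(d\sigma(\zeta^2\eta)+\Re(\beta\zeta^2)+\nu|\zeta|^2\big)+O(r^3),
\end{equation}
where $\beta\in\C$ and $\nu\in\R$ are bounded smooth functions of $\xi$,
independent of $\eta$ and $r$. Taking the Laplacian at $0$ and letting
$r\to0$ gives $4\nu=\mathcal L\sigma(\xi)$. Hence $\nu\ge\nu_0>0$ on
$\mathcal V$.

Choose $\eta=-\beta\,\nabla\sigma/|\nabla\sigma|^2$. Then
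$d\sigma(\zeta^2\eta)=-\Re(\beta\zeta^2)$. The remainder in
(\ref{taylor}) vanishes at $0$ together with its differential, so it is
$O(r^3|\zeta|^2)$. It remains to fix a small $r>0$ and put
$\kappa=r^2\nu_0/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{noncritical}]
Add a constant to $\sigma$ so that $\ell(\sigma)=0$, and suppose that
$0$ is not a critical value. Apply Lemma \ref{smalldiscs} to
$O=\{|\sigma|<\varepsilon\}$ with $\varepsilon$ small. We may assume
$\kappa<\varepsilon$. Choose $f\in\A$ with $\sigma\circ f>-\kappa$ on
$b\D$. The compact set $\Gamma=\{\zeta\in b\D:\sigma(f(\zeta))\le0\}$
lies in $f^{-1}(O)$.

The spaces $\ker d\sigma\cap J\ker d\sigma$ form a bundle of real rank
$2n-2\ge2$ over $f^{-1}(O)$, and a generic section of it has no zeros on
the curve $b\D\cap f^{-1}(O)$. So there is a smooth field
$\xi(\zeta)\in\mathcal V\cap T_{f(\zeta)}M$ on a neighborhood of
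$\Gamma$ in $\C$. Let $0\le\chi\le1$ be a smooth function with compact
support in this neighborhood and equal to $1$ on $\Gamma$. Put
\[
H(\zeta,\tau)=h_{\xi(\zeta)}\big(\chi(\zeta)\tau\big)
\]
where $\xi$ is defined, and $H(\zeta,\tau)=f(\zeta)$ elsewhere. Then $H$
is a family, and
\[
\sigma(H(\zeta,\tau))\ge\sigma(f(\zeta))+\kappa\chi(\zeta)^2>0
\qquad\text{for }|\zeta|=|\tau|=1 .
\]
By Theorem \ref{torus}, $\sigma\circ F_m>0$ on $b\D$ for large $m$. For
$r<1$ close to $1$ the same holds for the disc $F_m(r\zeta)$, which
belongs to $\A$. This contradicts $\ell(\sigma)=0$.
\end{proof}

\section{Passing a critical level}

\begin{proposition}\label{infinite}
We have $\ell(\rho)=+\infty$.
\end{proposition}

The proof uses a modification of $\rho$ which lowers one critical value.

\begin{lemma}\label{lower}
Suppose that $\rho$ is a smooth Morse function with exactly one critical
point on the level $\{\rho=0\}$. Then there is a submanifold $E$ of real
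codimension at least $2$, and for each small $\varepsilon>0$ a smooth
strictly plurisubharmonic exhaustion function $\sigma$, such that
\begin{itemize}
\item[(i)] $|\sigma-\rho|\le C\varepsilon$, with $C$ independent of
$\varepsilon$;
\item[(ii)] the critical values of $\sigma$ are $-\varepsilon^2$ and the
nonzero critical values of $\rho$;
\item[(iii)] $\sigma>-\varepsilon^2$ on
$\{\rho>-\varepsilon^2\}\setminus E$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Morse lemma, there is a chart $(X,Y)\in\R^k\times\R^{2n-k}$
centered at the critical point in which $\rho=|Y|^2-|X|^2$. Let
$E=\{Y=0\}$ in this chart. By (\ref{levi}), $T_0E$ contains no complex
line. Hence $k\le n$ and $\operatorname{codim}E\ge n\ge2$.

Choose a smooth function $\theta$ on $[0,\infty)$ such that
$\theta(t)=t^2-1$ for $t\le1$, $0\le\theta''(t)<2$ for $t>1$, and
$\theta''(t)=0$ for large $t$. Then $\theta'$ is bounded, and
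$0<\theta'(t)<2t$ for $t>1$. Fix a smooth function $0\le\chi\le1$ with
compact support in the chart, equal to $1$ on an open neighborhood $V$
of the origin. Put
\[
\sigma=\rho+\chi\psi,\qquad\psi=\varepsilon^2\theta(|X|/\varepsilon).
\]
The function $\psi$ is smooth and convex, and it is $O(\varepsilon)$ in
$C^1(\operatorname{supp}\chi)$. This gives (i). It also gives
$(\chi\psi)''=\chi\psi''+O(\varepsilon)\ge-C\varepsilon$. So by
(\ref{levi}), $\sigma$ is strictly plurisubharmonic for small
$\varepsilon$.

On the compact set $\operatorname{supp}\chi\setminus V$ we have
$d\sigma=d\rho+O(\varepsilon)\neq0$. In $V$ we have
$\sigma=|Y|^2+\varepsilon^2(\theta(t)-t^2)$ with $t=|X|/\varepsilon$.
The critical set in $V$ is therefore $\{Y=0,\ |X|\le\varepsilon\}$, and
$\sigma=-\varepsilon^2$ on it. This proves (ii).

At points of the chart with $|X|\le\varepsilon$ we have $\psi\le0$, so
$\sigma\ge\rho+\psi=|Y|^2-\varepsilon^2$. At all other points of $M$ we
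have $\sigma\ge\rho$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{infinite}]
A bounded change of $\rho$ does not affect the assertion. Smooth Morse
functions with distinct critical values are dense among exhaustion
functions in the strong $C^2$ topology \cite[Chs.~2 and 6]{Hi}, and
strict plurisubharmonicity is an open condition. So we may assume that
$\rho$ is such a function. Its critical values are then isolated.

Suppose that $\ell(\rho)$ is finite, say $\ell(\rho)=0$. By Proposition
\ref{noncritical}, $0$ is a critical value. Take $E$ and $\sigma$ from
Lemma \ref{lower}. There is $f\in\A$ with
$f(b\D)\subset\{\rho>-\varepsilon^2\}$, and by Proposition \ref{generic}
we may assume that $f(b\D)$ misses $E$. Now (iii) and (i) give
\[
-\varepsilon^2<\ell(\sigma)\le C\varepsilon .
\]
For small $\varepsilon$, this interval contains no critical value of
$\sigma$ by (ii). This contradicts Proposition \ref{noncritical}.
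\end{proof}

\section{Proof of Theorem \ref{main}}

By Proposition \ref{infinite} there is $F\in\A$ with $\rho\circ F>c$ on
$b\D$. By Proposition \ref{generic} with $\Sigma=b\Omega_c$, we may
assume that $F$ is an immersion and that $c$ is a regular value of
$\rho\circ F$ on $\cD$. Let $G$ be the component of
$\{\zeta\in\D:\rho(F(\zeta))<c\}$ containing $0$. Then $G\Subset\D$, the
boundary of $G$ is as smooth as $\rho$, and $F(bG)\subset b\Omega_c$.

The function $\rho\circ F$ is subharmonic. By the maximum principle, $G$
contains the interior of every Jordan curve lying in $G$, so $G$ is
simply connected. Let $\varphi:\D\to G$ be the conformal map with
$\varphi(0)=0$ and $\varphi'(0)>0$. It extends to a $C^1$ diffeomorphism
of the closures, which is $C^\infty$ if $bG$ is smooth
\cite[Theorems 3.5 and 3.6]{Po}. The map $f=F\circ\varphi$ has all the
required properties. \qed

{\footnotesize
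\begin{thebibliography}{99}

\bibitem{BM} J.-F. Barraud, E. Mazzilli,
{\it Regular type of real hypersurfaces in (almost) complex manifolds},
Math. Z. {\bf 248} (2004).

\bibitem{BK} F. Bertrand, U. Kuzman,
{\it On the envelope of Poisson functional on almost complex manifolds},
arXiv:2311.04317.

\bibitem{Bi} A.-L. Biolley,
{\it Floer homology, symplectic and complex hyperbolicities},
arXiv:math/0404551.

\bibitem{Ca} D. Catlin,
{\it Global regularity of the $\bar\partial$-Neumann problem},
Proc. Sympos. Pure Math. {\bf 41} (1984), 39--49.

\bibitem{CST} B. Coupet, A. Sukhov, A. Tumanov,
{\it Proper $J$-holomorphic discs in Stein domains of dimension 2},
Amer. J. Math. {\bf 131} (2009), 653--674; arXiv:0704.0124.

\bibitem{DF} B. Drinovec Drnov\v sek, F. Forstneri\v c,
{\it Holomorphic curves in complex spaces},
Duke Math. J. {\bf 139} (2007), 203--254.

\bibitem{DK} B. Drinovec Drnov\v sek, U. Kuzman,
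{\it Lelong functional on almost complex manifolds}, arXiv:1311.4357.

\bibitem{Fo} F. Forstneri\v c,
{\it Noncritical holomorphic functions on Stein manifolds},
Acta Math. {\bf 191} (2003), 143--189.

\bibitem{FG} F. Forstneri\v c, J. Globevnik,
{\it Discs in pseudoconvex domains},
Comment. Math. Helv. {\bf 67} (1992), 129--145.

\bibitem{Hi} M. Hirsch, {\it Differential topology}, Springer, 1976.

\bibitem{Ho} L. H\"ormander,
{\it $L^2$ estimates and existence theorems for the $\bar\partial$
operator}, Acta Math. {\bf 113} (1965), 89--152.

\bibitem{IR} S. Ivashkovich, J.-P. Rosay,
{\it Schwarz-type lemmas for solutions of $\bar\partial$-inequalities
and complete hyperbolicity of almost complex manifolds},
Ann. Inst. Fourier {\bf 54} (2004), 2387--2435.

\bibitem{MS} D. McDuff, D. Salamon,
{\it $J$-holomorphic curves and symplectic topology},
AMS Colloquium Publ. 52, 2004.

\bibitem{NW} A. Nijenhuis, W. Woolf,
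{\it Some integration problems in almost-complex and complex manifolds},
Ann. of Math. {\bf 77} (1963), 424--489.

\bibitem{Po} Ch. Pommerenke,
{\it Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem{ST1} A. Sukhov, A. Tumanov,
{\it Regularization of almost complex structures and gluing holomorphic
discs to tori}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 10} (2011),
389--411; arXiv:0809.4651.

\bibitem{ST2} A. Sukhov, A. Tumanov,
{\it Deformations and transversality of pseudo-holomorphic discs},
J. Anal. Math. {\bf 116} (2012), 1--16; arXiv:0909.4899.

\bibitem{Ve} I. Vekua, {\it Generalized analytic functions},
Pergamon Press, 1962.

\end{thebibliography}
}
\end{document}
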